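\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Teich}{\mathcal{T}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ii}{\sqrt{-1}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE Rigid currents of higher bidegree\\[2mm] on compact hyperk\"ahler manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
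\end{center}

\begin{abstract}
Let $u$ be a parabolic class, that is, a non-zero nef class of volume zero, on a compact hyperk\"ahler manifold of dimension $2n$. Sibony, Soldatenkov and Verbitsky proved that $u$ contains only one closed positive current if $b_2\ge 7$ and $u$ is orthogonal to no non-zero rational vector. We prove a rigidity theorem for all the powers $u^p$, $1\le p\le n$, with no assumption on $b_2$: the class $u^p$ contains only one closed positive current unless $u$ is uniformly approximated by rational isotropic subspaces with exponent $1/(2p-2)$. The case $p=1$ contains their theorem. It follows that all the powers of $u$ are rigid if $u$ is an irrational $\R$-divisor class, or if $u$ has algebraic coordinates and lies in no rational isotropic subspace. When $b_2\ge 5$, the exceptional rays on any given manifold form a set of positive Hausdorff codimension in the sphere of isotropic rays.
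\end{abstract}

{\small\tableofcontents}

\section{An introduction to rigid currents of higher bidegree}

\subsection{Rigid currents in complex dynamics}

Let $X$ be a compact K\"ahler manifold. For $\alpha\in H^{p,p}_\R(X)$ we write $\CC_\alpha$ for the set of closed positive $(p,p)$-currents in $\alpha$. Following \cite{SSV}, we say that $\alpha$ is \emph{rigid} when $\CC_\alpha$ is a single point. Positivity is understood in the weakest of its usual senses, see section \ref{sec_pos}.

The basic examples come from dynamics. Cantat \cite{Ca} proved that the expanding eigenvector of a loxodromic automorphism of a K3 surface is rigid. Dinh and Sibony \cite{DS} extended this to the Green $(p,p)$-currents of an automorphism of any compact K\"ahler manifold, provided that the dynamical degrees satisfy $d_{p-1}<d_p$.

Assume that $X$ is hyperk\"ahler of dimension $2n$, with Beauville--Bogomolov--Fujiki (BBF) form $q$. A non-zero nef class $u$ with $q(u)=0$ is called \emph{parabolic}. Its non-zero powers are $u,u^2,\ldots,u^n$. Each of them contains a closed positive current, obtained as a limit of powers of K\"ahler forms. If $f^*u=\lambda u$ for an automorphism $f$ and some $\lambda>1$, then $d_p(f)=\lambda^p$ for $p\le n$ by \cite{Og}. Thus the theorem of Dinh and Sibony shows that \emph{all} these powers are rigid.

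\subsection{Rigid parabolic $(1,1)$-classes}

Most parabolic classes are not eigenvectors of automorphisms. Sibony, Soldatenkov and Verbitsky reached them by using the mapping class group.

\begin{thm}[{\cite[Theorem 2.1]{SSV}}]\label{thm_SSV}
Let $u$ be a parabolic class on a compact hyperk\"ahler manifold $X$ with $b_2(X)\ge 7$. If $u^\perp\cap H^2(X,\Q)$ is zero, or is a line contained in $H^{2,0}(X)\oplus H^{0,2}(X)$, then $u$ is rigid.
\end{thm}

They also treat the irrational parabolic $\R$-divisor classes on projective manifolds of Picard rank at least three without MBM classes \cite[Theorem 2.6]{SSV}. For K3 surfaces that statement appears in the work of Filip and Tosatti \cite{FT}, and a related almost everywhere statement is due to Cantat and Dujardin \cite{CD}. Recently Fu and Ouyang \cite{FO} proved that a parabolic class on a K3 surface is rigid exactly when the Ricci-flat metrics approaching it shrink to a point. They found new rigid classes on faces of the nef cone, and an irrational non-rigid class on a Kummer surface. Rational parabolic classes are never rigid, because of the hyperk\"ahler SYZ conjecture, which is proved in the recent preprints \cite{EM} and \cite{OAI}.

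\subsection{Currents of higher bidegree}

These rigidity theorems concern bidegree $(1,1)$. For $2\le p\le n$ we know of no general result on the rigidity of $u^p$ beyond the theorem of Dinh and Sibony.

The difficulty is the following. Two cohomologous $(1,1)$-currents differ by $dd^c$ of a function. This function can be measured with the canonical volume form, which is preserved by the mapping class group, and the proof of Theorem \ref{thm_SSV} rests on this. For $p\ge 2$ the potential is a form, defined only modulo the images of $\partial$ and $\bar\partial$. The estimates for super-potentials in \cite{DS} involve the logarithm of a $C^1$-norm of the test form. That term is harmless for the iterates of one automorphism. It is not controlled for the isomorphisms between different members of a family that the mapping class group provides.

We use the symplectic form $\sigma$ to remove it. Every positive closed current in $u^p$ is annihilated by $(\sigma\wedge\bar\sigma)^{n-p+1}$. The same form divides the $(2n-p+1)$-th power of every Ricci-flat K\"ahler form. Together these facts give an estimate in which only cohomology classes appear, and such an estimate can be transported by the mapping class group.

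\section{Statement of the main results}

A \emph{hyperk\"ahler manifold} will be a simply connected compact K\"ahler manifold $X$ whose holomorphic $2$-forms are the multiples of a symplectic form. We put $V=H^2(X,\Q)$, $V_\Z=H^2(X,\Z)$ and $b=b_2(X)$, and we fix a Euclidean norm on $V_\R$. A class is \emph{irrational} if it is not a multiple of a vector of $V$.

For a subspace $E\subset V$ of dimension $k$, let $\xi_E\in\Lambda^kV_\R$ be the exterior product of a basis of $E\cap V_\Z$. Then $|\xi_E|$ is the height of $E$, and
\[
|u\wedge\xi_E|=|\xi_E|\cdot\mathrm{dist}(u,E_\R).
\]
We call $E$ \emph{isotropic} if $E\ne0$ and $q|_E=0$. Since $q$ has signature $(3,b-3)$, an isotropic subspace has dimension at most three.

\begin{thm}\label{thm_main}
Let $u$ be a parabolic class on a hyperk\"ahler manifold of dimension $2n$, and let $1\le p\le n$. Then $u^p$ is rigid, unless there is a constant $C$ with the following property: for every $R\ge 1$ some rational isotropic subspace $E\subset V$ satisfies
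\begin{equation}\label{eqn_main}
|\xi_E|\le C R^{2p-2}\qquad\text{and}\qquad |u\wedge\xi_E|\le C/R.
\end{equation}
\end{thm}

\begin{rem}
For $p=1$ the first inequality leaves only finitely many $E$, so the second one forces $u\in E_R:=E\otimes\R$ for one of them. Then $E\subset u^\perp\cap V$. Under the hypotheses of Theorem \ref{thm_SSV} the space $u^\perp\cap V$ has no non-zero isotropic vector. Hence that theorem follows from the case $p=1$, and its assumption on $b_2$ is not needed.
\end{rem}

For $p\ge2$ the exceptional classes must still be approximated with a power saving at \emph{every} scale. We exclude this in three situations. For divisor classes the answer is complete, with no restriction on the Picard rank or on the walls of the ample cone.

\begin{cor}\label{cor_NS}
Let $u\in\NS(X)_\R$ be a parabolic class and let $1\le p\le n$. Then $u^p$ is rigid if and only if $u$ is irrational.
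\end{cor}

The ``only if'' part is a direct consequence of \cite{EM,OAI}. These preprints are used nowhere else in the proofs.

\begin{cor}\label{cor_dim}
Let $X$ be any hyperk\"ahler manifold with $b\ge5$. In the $(b-4)$-dimensional sphere of isotropic lines of $H^{1,1}_\R(X)$, consider the lines spanned by parabolic classes $u$ such that one of $u,u^2,\ldots,u^n$ is not rigid. They form a set of Hausdorff dimension strictly less than $b-4$.
\end{cor}

The parabolic classes fill an open subset of this sphere as soon as the Picard rank of $X$ is not maximal, see \cite[section 6.2]{SSV}.

\begin{cor}\label{cor_alg}
Let $u$ be a parabolic class whose coordinates in a basis of $V$ are algebraic numbers. If $u$ lies in the real span of no rational isotropic subspace, then $u,u^2,\ldots,u^n$ are rigid.
\end{cor}

\begin{rem}
By weak compactness, rigidity implies equidistribution. If $\CC_{u^p}=\{S_p\}$, then every sequence of closed positive currents whose classes tend to $u^p$ converges to $S_p$. This applies to the $p$-th powers of arbitrary K\"ahler forms whose classes tend to $u$. For $p=n$ it applies to the normalized currents of integration over arbitrary fibres of Lagrangian fibrations whose rays in the nef cone tend to the ray of $u$.
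\end{rem}

\begin{rem}
The natural optimal statement would be that $u^p$ is rigid whenever $u$ is. We do not prove this. For $p\ge2$ our method says nothing about the classes that satisfy (\ref{eqn_main}), even if they satisfy the hypotheses of Theorem \ref{thm_SSV}, and we do not claim that the exponent $2p-2$ is sharp.
\end{rem}

The proofs are given in section \ref{sec_proofs}. Their analytic ingredient is Theorem \ref{thm_estimate}, which holds in any family of compact K\"ahler manifolds. In section \ref{sec_hk} we deduce from it a bound for a suitable diameter of $\CC_{u^p}$. In section \ref{sec_orbits} we make this bound small by acting with the mapping class group. The last idea is taken from \cite{SSV}. Because our bound involves a K\"ahler class as well as $u$, density of orbits does not suffice, and we replace Ratner's theorem by the quantitative non-divergence theorem of Kleinbock and Margulis.

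\section{Currents annihilated by a smooth form}\label{sec_estimate}

In this section $\mathcal X\to B$ is a proper holomorphic submersion over a ball centred at $0$, whose fibres $X_t$ are connected K\"ahler manifolds of dimension $m$. We identify all the fibres with one smooth manifold $X$. We fix a Riemannian metric on $X$ and a norm on $H^*(X,\R)$.

\subsection{Positivity}\label{sec_pos}

A real $(k,k)$-form is \emph{strongly positive} if at every point it is a non-negative combination of products of forms $\ii\,\zeta\wedge\bar\zeta$, with $\zeta$ of type $(1,0)$. We write $\alpha\preceq\beta$ if $\beta-\alpha$ is strongly positive. A current is \emph{positive} if it is non-negative on strongly positive test forms. A positive current has measure coefficients bounded by its trace, and its product with a continuous strongly positive form is positive \cite[Chapter III, \S1]{De}.

We will use two elementary facts. If $\omega$ is a positive definite $(1,1)$-form, then $\omega^k$ is an interior point of the strongly positive cone. Hence every real $(k,k)$-form $\alpha$ satisfies
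\begin{equation}\label{eqn_interior}
\pm\alpha\preceq C\,|\alpha|_\omega\,\omega^k,
\end{equation}
where $C$ depends only on the dimension. Secondly,
\begin{equation}\label{eqn_product}
\pm\alpha\preceq\alpha'\ \text{ and }\ \pm\beta\preceq\beta'\quad\Longrightarrow\quad\pm\,\alpha\wedge\beta\preceq\alpha'\wedge\beta'.
\end{equation}
This follows by expanding $(\alpha'+\alpha)\wedge(\beta'\pm\beta)+(\alpha'-\alpha)\wedge(\beta'\mp\beta)$.

\subsection{A Green form for the diagonal}

We recall a kernel for the $dd^c$-equation, which comes from \cite{BGS} and is also used in \cite{DS}. Let $\pi\colon Y\to X_t\times X_t$ be the blow-up of the diagonal $\Delta$, with exceptional divisor $D$. The two projections $P_1,P_2\colon Y\to X_t$ are submersions, and they agree on $D$.

Choose a K\"ahler form $\Omega$ on $Y$. Let $\varphi\le-1$ be the logarithm of the norm of the canonical section of $\mathcal O(D)$ for a smooth Hermitian metric. We normalize $d^c$ so that $dd^c\varphi=[D]-\theta$ with $\theta$ smooth. For $t$ near $0$ these data can be chosen to depend smoothly on $t$, see \cite{KS}. In this section the constants $A,C$ are uniform for $t$ near $0$.

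\begin{lem}\label{lem_kernel}
There is a real $(m-1,m-1)$-form $K$, smooth on $Y\setminus D$, such that $\pm K\preceq C|\varphi|\,\Omega^{m-1}$ and
\[
\langle S-S',\psi\rangle=\int_{Y\setminus D}P_1^*(S-S')\wedge K\wedge P_2^*dd^c\psi
\]
for all cohomologous closed positive $(p,p)$-currents $S,S'$ and all smooth $(m-p,m-p)$-forms $\psi$ on $X_t$.
\end{lem}

\begin{proof}
Let $h$ be the harmonic representative of the class of $\Delta$ for a product K\"ahler metric. It is a sum of products of closed forms pulled back from the two factors. Let $\eta$ be a Chern--Weil form representing the component of type $(m-1,m-1)$ of $c(P_1^*TX_t)/(1+[\theta])$. On $D$ this class is the top Chern class of the tautological quotient bundle. So $\eta$ has integral one on the fibres of $D\to\Delta$, and by the blow-up formula $\theta\wedge\eta$ is cohomologous to $\pi^*h$.

Write $\theta\wedge\eta-\pi^*h=dd^c\gamma$, using the Green operator of $\Omega$. By \cite{KS} the smooth forms $\eta$ and $\gamma$ are bounded uniformly in $t$. Put $K=\varphi\eta+\gamma$. The bound on $K$ follows from (\ref{eqn_interior}), and $dd^cK=[D]\wedge\eta-\pi^*h$. With $\Psi=P_2^*\psi$ we get
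\[
\psi=P_{1*}([D]\wedge\eta\wedge\Psi)=P_{1*}(\pi^*h\wedge\Psi)+P_{1*}(dd^cK\wedge\Psi).
\]
The first term on the right is a closed form, so $S-S'$ vanishes on it. Moreover,
\[
dd^cK\wedge\Psi-K\wedge dd^c\Psi=dd^c(K\wedge\Psi)-d(K\wedge d^c\Psi)+d^c(K\wedge d\Psi).
\]
Near a point of $D$ the map $P_1$ is a coordinate projection, and $\varphi-\log|z|$ is smooth for one of the fibre coordinates $z$. Therefore $P_{1*}$ sends the product of $K$ with a smooth form to a smooth form. Since $S-S'$ is closed for both $d$ and $d^c$, we obtain
\[
\langle S-S',\psi\rangle=\langle S-S',P_{1*}(K\wedge dd^c\Psi)\rangle.
\]
The function $\varphi$ is uniformly integrable on the fibres of $P_1$. By Fubini's theorem the right-hand side is the integral in the statement, and that integral converges absolutely.
\end{proof}

\subsection{The main estimate}

The essential point of the next theorem is that the forms $\beta_i$ enter the bound only through their cohomology classes.

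\begin{thm}\label{thm_estimate}
There is a constant $C$ such that the following holds for all $t$ near $0$. Let $S,S'$ be cohomologous closed positive $(p,p)$-currents on $X_t$. Let $\tau_i$ be finitely many smooth real $(r_i,r_i)$-forms, $r_i\ge1$, such that
\[
S\wedge\tau_i=S'\wedge\tau_i=0.
\]
Let $\beta_i$ be smooth closed strongly positive forms of bidegree $(m-p+1-r_i,m-p+1-r_i)$. If a smooth real $(m-p,m-p)$-form $\psi$ satisfies $\pm dd^c\psi\preceq\sum_i\beta_i\wedge\tau_i$, then
\[
|\langle S-S',\psi\rangle|\le C\,\big|[S]\big|\sum_i\big|[\beta_i]\big|\,\|\tau_i\|_{C^1}.
\]
\end{thm}

\begin{proof}
\emph{Step 1.} By Lemma \ref{lem_kernel} and (\ref{eqn_product}),
\[
|\langle S-S',\psi\rangle|\le C\sum_i\int_{Y\setminus D}|\varphi|\,P_1^*(S+S')\wedge\Omega^{m-1}\wedge P_2^*(\beta_i\wedge\tau_i).
\]
We estimate one term. We drop the index $i$ and assume that $\|\tau\|_{C^1}=1$. Put
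\[
\Theta=P_1^*(S+S')\wedge P_2^*\beta\wedge\Omega^{m-1},\qquad\rho=P_2^*\tau-P_1^*\tau .
\]
The current $\Theta$ is closed and positive on $Y$. By assumption $\Theta\wedge P_1^*\tau=0$, so the term in question equals $\int_{Y\setminus D}|\varphi|\,\Theta\wedge\rho$.

\emph{Step 2.} Since $P_1=P_2$ on $D$, the pull-back of $\rho$ to $D$ is zero. Take local coordinates in which $D=\{z=0\}$. Then every monomial of $\rho$ either contains $dz$ or $d\bar z$, or has a coefficient bounded by $C|z|$. Consider on $Y\setminus D$ the positive definite form
\[
\widetilde\Omega=\Omega+e^{\varphi}\,d\varphi\wedge d^c\varphi .
\]
It dominates $\Omega$, and also a fixed positive multiple of $|z|^{-1}\ii\,dz\wedge d\bar z$. Hence $|dz|_{\widetilde\Omega}\le C|z|^{1/2}$, and consequently $|\rho|_{\widetilde\Omega}\le Ce^{\varphi/2}$ on all of $Y\setminus D$.

The form $d\varphi\wedge d^c\varphi$ has rank at most one, so $\widetilde\Omega^r\preceq r\,\widetilde\Omega\wedge\Omega^{r-1}$. Off $D$ we have $dd^ce^\varphi=e^\varphi(d\varphi\wedge d^c\varphi-\theta)$. Choose $A$ with $\pm\theta\preceq(A-1)\Omega$. Then $\widetilde\Omega\preceq A\Omega+dd^ce^\varphi$, and (\ref{eqn_interior}) applied to $\widetilde\Omega$ gives
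\[
\pm\rho\preceq Ce^{\varphi/2}\,(A\Omega+dd^ce^\varphi)\wedge\Omega^{r-1}\qquad\text{on }Y\setminus D.
\]

\emph{Step 3.} The function $|\varphi|e^{\varphi/2}$ is bounded. Therefore
\[
\int_{Y\setminus D}|\varphi|\,\Theta\wedge\rho\le C\int_{Y\setminus D}\Theta\wedge(A\Omega+dd^ce^\varphi)\wedge\Omega^{r-1}.
\]
The functions $\chi_\varepsilon=(e^{2\varphi}+\varepsilon)^{1/2}$ are smooth on $Y$. They are convex functions of $\varphi$ with derivative between $0$ and $1$, so $A\Omega+dd^c\chi_\varepsilon\succeq0$. They converge smoothly to $e^\varphi$ off $D$. By Fatou's lemma and Stokes' formula, the last integral is at most
\[
\liminf_{\varepsilon\to0}\int_Y\Theta\wedge(A\Omega+dd^c\chi_\varepsilon)\wedge\Omega^{r-1}
=2A\int_YP_1^*[S]\cdot P_2^*[\beta]\cdot[\Omega]^{m+r-1}.
\]
This is a bilinear function of $[S]$ and $[\beta]$, bounded uniformly in $t$.
\end{proof}

\section{Hyperk\"ahler manifolds and the diameter of $u^p$}\label{sec_hk}

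\subsection{Teichm\"uller spaces and the K\"ahler cone}\label{sec_basic}

We collect the standard facts that we need. An exposition is given in \cite[section 4]{SSV}.

The form $q$ is integral on $V_\Z$ and satisfies the Fujiki relation $\int_Xa^{2n}=c_Xq(a)^n$. We normalize the symplectic form by $q(\mathrm{Re}\,\sigma)=1$ and put
\[
\tau=\sigma\wedge\bar\sigma .
\]
This real $(2,2)$-form depends only on the complex structure, and it varies smoothly in families. For a K\"ahler class $\kappa$ with $q(\kappa)=1$, let $\omega_\kappa\in\kappa$ be the Ricci-flat K\"ahler form. Then $\omega_\kappa$, $\mathrm{Re}\,\sigma$ and $\mathrm{Im}\,\sigma$ are the three K\"ahler forms of a hyperk\"ahler structure. In particular, at every point the pair $(\omega_\kappa,\sigma)$ is isomorphic to the standard pair on $\mathbb H^n$.

Let $\Teich^\circ$ be the connected component of the Teichm\"uller space that contains the complex structure $I$ of $X$. The \emph{period} of $I$ is the oriented positive plane $L\subset V_\R$ spanned by the classes of $\mathrm{Re}\,\sigma$ and $\mathrm{Im}\,\sigma$. Thus $L^\perp=H^{1,1}_\R(X)$. The positive cone is the component of $\{q>0\}\subset L^\perp$ containing the K\"ahler classes. On $\Teich^\circ$ it depends only on the period, and it does so continuously. Put $G=\mathrm{SO}^\circ(V_\R,q)$.

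\begin{enumerate}
\item[(A)] The period map is a local homeomorphism. Two points of $\Teich^\circ$ with the same period and a common K\"ahler class are equal. For any oriented positive plane, a very general vector of the corresponding positive cone is a K\"ahler class for some point of $\Teich^\circ$ with that period. See \cite{Ve} and \cite[sections 2 and 5]{Ma}.
\item[(B)] The elements of $G$ induced by mapping classes that preserve $\Teich^\circ$ form a subgroup $\Gamma$ of finite index in $G\cap\mathrm O(V_\Z)$, see \cite{Ve}.
\item[(C)] Assume that $X$ has an irrational parabolic class. Then there are a constant $M$ and a set $\ZZ\subset\NS(X)$ of integral classes with $-M\le q(z)<0$, such that the K\"ahler cone is defined in the positive cone by the inequalities $q(z,\cdot)>0$, $z\in\ZZ$.
\end{enumerate}

In (C) the elements of $\ZZ$ are the primitive MBM classes of type $(1,1)$, taken with suitable signs \cite{AV1}. Their squares are bounded by \cite{AV2} when $b\ge5$. For $b=3$ there is no parabolic class. For $b=4$ the bound is obvious unless $\NS(X)$ has rank two. In that case its isotropic lines are irrational, so some element of $\Gamma$ acts on $\NS(X)$ as a hyperbolic rotation. The set of MBM classes is $\Gamma$-invariant. If there were a wall $z^\perp$, its images would accumulate at the parabolic class, which is impossible because the K\"ahler cone is a sector adjacent to that class. So $\ZZ$ is empty.

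\subsection{Two properties of the form $\tau$}

The first lemma says that the currents in $u^p$ behave like coisotropic subvarieties.

\begin{lem}\label{lem_coisotropic}
If $u$ is parabolic, $1\le p\le n$ and $S\in\CC_{u^p}$, then $S\wedge\tau^{n-p+1}=0$.
\end{lem}

\begin{proof}
For $p=1$ this holds for reasons of degree. Let $p\ge2$ and $k=n-p+1$. Fix a K\"ahler class $\kappa$, and let $\omega_\varepsilon$ be the Ricci-flat form in the class $q(u+\varepsilon\kappa)^{-1/2}(u+\varepsilon\kappa)$. With respect to a fixed K\"ahler form in $\kappa$, the positive current $S\wedge\omega_\varepsilon^{2k}$ has mass
\[
q(u+\varepsilon\kappa)^{-k}\int_Xu^p\,(u+\varepsilon\kappa)^{2k}\,\kappa^{p-2}.
\]
The Fujiki relation gives $\int_Xu^i\kappa^{2n-i}=0$ for $i>n$, so the integral is $O(\varepsilon^{k+1})$. Since $q(u+\varepsilon\kappa)\ge2\varepsilon q(u,\kappa)>0$, the mass is $O(\varepsilon)$.

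By (\ref{eqn_interior}) we have $\pm\tau^k\preceq C\omega_\varepsilon^{2k}$, where $C$ depends only on $n$. Letting $\varepsilon\to0$, we see that both $S\wedge\tau^k$ and $-S\wedge\tau^k$ are positive.
\end{proof}

\begin{lem}\label{lem_divisible}
For $0\le j\le n$ there are real constants $c_{j,r}$, depending only on $n$, $j$ and $r$, such that every form $\omega=\omega_\kappa$ satisfies
\[
\omega^{2n-j}=\sum_{0\le2r\le j}c_{j,r}\;\omega^{j-2r}\wedge\tau^{n-j+r}.
\]
\end{lem}

\begin{proof}
This is a statement about the standard forms on $\mathbb H^n$. The metric identifies $\Lambda^{a,a}$ with $\mathrm{End}(\Lambda^{a,0})$, and $\omega^a$ with a non-zero multiple of the identity. Let $\mathsf L$ be multiplication by $\sigma$ on $\Lambda^{*,0}$, and put $l=n-j+r$. Then $\omega^{j-2r}\wedge\tau^l$ corresponds to a non-zero multiple of the operator $\mathsf L^l(\mathsf L^*)^l$ on $\Lambda^{2n-j,0}$.

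The operators $\mathsf L$ and $\mathsf L^*$ generate a copy of $\mathfrak{sl}_2$, and we have the Lefschetz decomposition
\[
\Lambda^{2n-j,0}=\bigoplus_{0\le2s\le j}\mathsf L^{n-j+s}\big(\ker\mathsf L^*\cap\Lambda^{j-2s,0}\big).
\]
The operator $\mathsf L^l(\mathsf L^*)^l$ acts on the $s$-th summand by a scalar, which is non-zero exactly when $s\ge r$. These scalars form an invertible triangular matrix. Hence the identity is a linear combination of our operators. Taking real parts of the resulting identity between forms makes the coefficients real.
\end{proof}

\subsection{The diameter and its bound}

Let $u$ be a parabolic class and $\kappa$ a K\"ahler class for $I$, with $q(\kappa)=1$. Define
\[
\delta_p(I,u,\kappa)=\sup\big\{\langle S-S',\psi\rangle\ \big|\ S,S'\in\CC_{u^p},\ \ \pm dd^c\psi\preceq\omega_\kappa^{2n-p+1}\big\},
\]
where $\psi$ runs over smooth real $(2n-p,2n-p)$-forms. For $p=1$ this does not depend on $\kappa$, and it is comparable to the $L^1$-diameter used in \cite{SSV}.

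By (\ref{eqn_interior}), every smooth real $\psi$ has a positive multiple that is admissible. So $u^p$ is rigid if and only if $\delta_p(I,u,\kappa)=0$. The definition is intrinsic, and hence
\begin{equation}\label{eqn_invariance}
\delta_p(\gamma I,\gamma u,\gamma\kappa)=\delta_p(I,u,\kappa)\qquad\text{for }\gamma\in\Gamma,
\end{equation}
where $\gamma I$ is the image of $I$ under a mapping class that induces $\gamma$ and preserves $\Teich^\circ$.

\begin{prop}\label{prop_bound}
Every point of $\Teich^\circ$ has a neighbourhood on which
\[
\delta_p(I,u,\kappa)\le C\,|u|^p\,|\kappa|^{p-1},
\]
with $C$ independent of $I$, of the parabolic class $u$ and of the K\"ahler class $\kappa$.
\end{prop}

\begin{proof}
Apply Theorem \ref{thm_estimate} to the Kuranishi family, with
\[
\beta_r=\omega_\kappa^{p-1-2r},\qquad\tau_r=c_{p-1,r}\,\tau^{n-p+1+r},\qquad0\le2r\le p-1 .
\]
Its hypotheses hold by Lemmas \ref{lem_coisotropic} and \ref{lem_divisible}. The forms $\tau_r$ do not depend on $\kappa$, and their $C^1$-norms are locally bounded in the family. The condition $q(\kappa)=1$ bounds $|\kappa|$ from below, so $|[\beta_r]|\le C|\kappa|^{p-1}$.
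\end{proof}

\section{Orbits of the mapping class group action}\label{sec_orbits}

In this section we fix the complex structure $I$ with period $L$, a K\"ahler class $\kappa$ with $q(\kappa)=1$, and an irrational parabolic class $u$. In the spirit of Dani's correspondence \cite{Da}, we attach to $u$ a one-parameter family of lattices.

\subsection{The flow associated with a parabolic class}\label{sec_flow}

Rescale $u$ so that $q(u,\kappa)=1/2$. Then $u'=\kappa-u$ is isotropic, $q(u,u')=1/2$, and
\[
V_\R=\R u\oplus L\oplus N\oplus\R u',
\]
where $N=(L+\R u+\R u')^\perp$ is negative definite of dimension $b-4$. Our statements do not depend on the Euclidean norm. We choose the one for which this decomposition is orthogonal, $|u|=|u'|=1$, and $|x|^2=|q(x)|$ on $L$ and on $N$. Then $|q(x,y)|\le|x||y|$ for all $x,y$. For $g\in G$ put
\[
\lambda(g)=\min\{|gx|\ :\ 0\ne x\in V_\Z\}.
\]

For $T>0$ let $a_T\in G$ be the identity on $L\oplus N$, with $a_Tu=u/T$ and $a_Tu'=Tu'$. On every exterior power $\Lambda^kV_\R$ its eigenvalues are among $T^{-1}$, $1$ and $T$. We denote by $\pr$ the orthogonal projection onto the first eigenspace, which is $u\wedge\Lambda^{k-1}(L\oplus N)$.

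For $\nu\in L\oplus N$ consider the unipotent element of $G$ given by
\[
n_\nu(x)=x+q(x,u)\,\nu-q(x,\nu)\,u-\tfrac12q(\nu)q(x,u)\,u .
\]
It fixes $u$, and it fixes $L$ pointwise if $\nu\in N$. We have
\begin{equation}\label{eqn_unipotent}
n_\nu u'=u'+\tfrac12\nu-\tfrac14q(\nu)u,\qquad a_Tn_\nu a_T^{-1}=n_{\nu/T}.
\end{equation}

\begin{rem}\label{rem_choice}
Every isotropic vector $u''\in V_\R$ with $q(u,u'')=1/2$ is of the form $n_\nu u'$. The flow defined by the pair $(u,u'')$ is then
\[
a''_T=n_\nu a_Tn_{-\nu}=n_{\nu-\nu/T}\,a_T .
\]
Hence $\lambda(a''_T)/\lambda(a_T)$ stays between two positive constants for $T\ge1$.
\end{rem}

\subsection{Returns to a compact set}

\begin{prop}\label{prop_return}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ with the following property. If $g\in G$ fixes $L$ pointwise, $g^{-1}\kappa$ is a K\"ahler class for $I$, and $\lambda(g)\ge\varepsilon$, then
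\[
\delta_p(I,u,\kappa)\le C_\varepsilon\,|gu|^p\,|g\kappa|^{p-1}.
\]
\end{prop}

\begin{proof}
Assume the contrary, and choose such elements $g_j$ with $\delta_p(I,u,\kappa)>j|g_ju|^p|g_j\kappa|^{p-1}$. By (B) and Mahler's criterion for $G/\Gamma$ \cite[\S8]{Bo}, the set $\{\lambda\ge\varepsilon\}$ is compact in $G/\Gamma$. After passing to a subsequence, we can write $g_j=c_j\gamma_j$ with $\gamma_j\in\Gamma$ and with $c_j$ convergent in $G$.

The complex structure $I_j=\gamma_jI$ has period $L_j=c_j^{-1}L$, and $x_j=c_j^{-1}\kappa=\gamma_jg_j^{-1}\kappa$ is a K\"ahler class for it. Let $L_\infty$ and $x_\infty$ be the limits. We claim that a subsequence of the $I_j$ converges in $\Teich^\circ$. Granting this, Proposition \ref{prop_bound} and (\ref{eqn_invariance}) give
\[
\delta_p(I,u,\kappa)\le C\,|c_j^{-1}g_ju|^p\,|c_j^{-1}g_j\kappa|^{p-1}
\]
along the subsequence, which is a contradiction.

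To prove the claim, let $U\subset V_\R$ be a small open ball around $x_\infty$. For large $j$ and $x\in U\cap L_j^\perp$, the positive $3$-spaces $L_j\oplus\R x$ stay in a compact set, and $q$ is uniformly negative definite on their orthogonal complements. So only finitely many $z\in V_\Z$ with $q(z)\ge-M$ are orthogonal to one of them. Passing to a subsequence, we may assume that the finite set
\[
\ZZ_0=\{z\in\gamma_j\ZZ\ :\ z^\perp\cap U\cap L_j^\perp\ne\emptyset\}
\]
is independent of $j$. Its elements are orthogonal to all the $L_j$ and to $L_\infty$.

Let $y$ be the $q$-orthogonal projection to $L_\infty^\perp$ of one $x_j$ with $j$ large. Then $y\in U$, and $q(z,y)=q(z,x_j)>0$ for all $z\in\ZZ_0$. By (A), after a small perturbation $y$ becomes a K\"ahler class for some $I_\infty\in\Teich^\circ$ with period $L_\infty$. Let $y_j$ be the projection of $y$ to $L_j^\perp$. For large $j$ it lies in $U$, and $q(z,y_j)=q(z,y)>0$ for $z\in\ZZ_0$. The remaining elements of $\gamma_j\ZZ$ are positive on the convex set $U\cap L_j^\perp$, because it contains $x_j$. By (C), $y_j$ is a K\"ahler class for $I_j$.

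On the other hand, there are points $I'_j\to I_\infty$ with periods $L_j$. Since $y_j\to y$ and the K\"ahler condition is open, $y_j$ is a K\"ahler class for $I'_j$ when $j$ is large. By (A) we have $I_j=I'_j$.
\end{proof}

\begin{cor}\label{cor_rankone}
Assume that the irrational parabolic class $u$ lies in $F_\R$, where $F\subset V$ is a non-degenerate rational subspace that contains no rational isotropic plane. Then $u,u^2,\ldots,u^n$ are rigid. This applies if $u\in\NS(X)_\R$, and also if $b=4$.
\end{cor}

\begin{proof}
For $T\ge1$ the class $a_T^{-1}\kappa=(T-T^{-1})u+T^{-1}\kappa$ is K\"ahler, and $|a_Tu|^p|a_T\kappa|^{p-1}=O(1/T)$. By Proposition \ref{prop_return}, it suffices to show that $\lambda(a_T)$ does not tend to zero as $T\to\infty$.

Assume that it does. Since $F$ is non-degenerate, we can take $u''\in F_\R$ in Remark \ref{rem_choice}. Then $a''_T$ preserves $F_\R$, it is the identity on $F_\R^\perp$, and $\lambda(a''_T)\to0$. The projection of $V_\Z$ to $F_\R^\perp$ is discrete. So for a small $\varepsilon<1$, independent of $T$, all vectors $x\in V_\Z$ with $|a''_Tx|<\varepsilon$ lie in $F$. For a given $T$, the $q$-products of these vectors are integers of absolute value less than one. Therefore they span an isotropic line when $T$ is large.

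This line is locally constant in $T$, hence constant. Its primitive vector $e$ satisfies $a''_Te\to0$, so $e\in\R u$. This contradicts the irrationality of $u$.

If $u\in\NS(X)_\R$, then $\NS(X)$ is not negative semi-definite, since otherwise $u$ would span its radical, which is rational. So $\NS(X)$ is hyperbolic and we take $F=\NS(X)_\Q$. If $b=4$, we take $F=V$.
\end{proof}

\subsection{Non-divergence along horospheres}

In general $\lambda(a_T)$ may tend to zero. We then move sideways using the elements $n_\nu$, $\nu\in N$, which do not change the period. In this subsection $b\ge5$, so that $N\ne0$. We need the following special case of \cite[Theorem 5.2]{KM}.

\begin{thm}[Kleinbock--Margulis]\label{thm_KM}
There are constants $C,\alpha>0$ with the following property. Let $h\colon N\to\mathrm{SL}(V_\R)$ be a polynomial map of degree at most two, let $B\subset N$ be a ball, and let $0<\rho\le1$. If $\sup_{\nu\in B}|h(\nu)\xi_F|\ge\rho$ for every non-zero rational subspace $F\subset V$, then for all $\varepsilon>0$
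\[
\mathrm{vol}\{\nu\in B\ :\ \lambda(h(\nu))<\varepsilon\}\le C(\varepsilon/\rho)^\alpha\,\mathrm{vol}(B).
\]
\end{thm}

\begin{lem}\label{lem_radical}
If $h$ takes values in $G$, it is enough to check the hypothesis of Theorem \ref{thm_KM} for isotropic subspaces $F$.
\end{lem}

\begin{proof}
Let $E=F\cap F^\perp$ and $g\in G$, and set $|g\xi_E|=1$ if $E=0$. The ratio $|g\xi_F|/|g\xi_E|$ is the covolume of the lattice $(F\cap V_\Z)/(E\cap V_\Z)$ for the quotient of the norm $x\mapsto|gx|$. On this lattice $q$ is integral, non-degenerate and bounded by that quotient norm. So the square of the covolume is at least the absolute value of the discriminant, which is at least one. Thus $|g\xi_F|\ge|g\xi_E|$.
\end{proof}

\begin{lem}\label{lem_expansion}
For every open ball $B\subset N$ there is $c>0$ such that
\[
\sup_{\nu\in B}|\pr(n_\nu\xi)|\ge c\,|\xi|
\]
whenever $\xi$ is the exterior product of a basis of a real isotropic subspace $E\subset V_\R$.
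\end{lem}

\begin{proof}
The isotropic Grassmannians are compact, so it suffices to show that the left-hand side is never zero.

First we check that $\pr(\xi)=0$ implies $E\perp u'$. If $E\not\perp u'$, choose a basis $x_1,\ldots,x_k$ of $E$ with $q(x_1,u')\ne0$ and $q(x_i,u')=0$ for $i\ge2$. Then $\pr(\xi)$ is a non-zero multiple of $u\wedge\bar x_2\wedge\dots\wedge\bar x_k$, where $\bar x_i$ is the component of $x_i$ in $L\oplus N$. The vectors $\bar x_i$ are independent. Indeed, otherwise $u'\in E$, which is impossible because $E$ is isotropic and $q(x_1,u')\ne0$.

So if $\pr(n_\nu\xi)=0$ for all $\nu\in B$, then $E$ is orthogonal to all the vectors $n_{-\nu}u'$, $\nu\in B$. By (\ref{eqn_unipotent}) these vectors span $L^\perp$. Hence $E\subset L$, which is absurd because $L$ is positive definite.
\end{proof}

We must also remain inside the K\"ahler cone. The local finiteness argument in the next proof is taken from \cite[section 5.5]{SSV}.

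\begin{lem}\label{lem_kahler}
Assume that $u\notin\NS(X)_\R$. Then there are an open ball $B\subset N$ and a number $Q_0\ge1$ such that $n_{-T\nu}\,a_Q^{-1}\kappa$ is a K\"ahler class for all $\nu\in B$, $Q\ge Q_0$ and $T>0$.
\end{lem}

\begin{proof}
Choose $y\in L^\perp$ orthogonal to $\NS(X)$ with $q(y,u)=1/2$. For small $t>0$ the vector $u+ty$ has positive square. The squares of the elements of $\ZZ$ are bounded, so the walls $z^\perp$, $z\in\ZZ$, are locally finite in $L^\perp$ near $u+ty$. They are invariant under translation by $y$, so they are locally finite near $u$ as well. Hence the set $\ZZ_u=\ZZ\cap u^\perp$ is finite. Since $u$ is nef, all the other elements of $\ZZ$ are positive on one neighbourhood $U$ of $u$ in $L^\perp$.

The vector $\kappa-y$ lies in $L^\perp\cap u^\perp=\R u\oplus N$. Its component $\nu_0\in N$ satisfies $q(z,\nu_0)=q(z,\kappa)>0$ for $z\in\ZZ_u$. Let $B$ be a ball around $-\nu_0$ on which all these $q(z,\cdot)$ are negative. For $\nu\in B$ the vector
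\[
x=Q\,n_{-T\nu}a_Q^{-1}\kappa=\big(Q^2+\tfrac14T^2|\nu|^2\big)u-\tfrac12T\nu+u'
\]
lies in the positive cone. For $z\in\ZZ_u$ we have $q(z,x)>q(z,u')=q(z,\kappa)>0$. The coefficient of $u$ is at least $\max(Q^2,QT|\nu|)$. So a positive multiple of $x$ lies within distance $2/Q$ of $u$, and it belongs to $U$ when $Q$ is large. By (C), $x$ is then a K\"ahler class.
\end{proof}

We can now prove a more precise form of the main theorem.

\begin{thm}\label{thm_flow}
Assume that $u$ is an irrational parabolic class and that $u^p$ is not rigid. Then there are constants $A\ge1$ and $c>0$ such that for every $R\ge1$ some rational isotropic subspace $E$ satisfies
\[
|a_T\xi_E|<\frac1{cR},\qquad\text{where }T=AR^{2p-1}.
\]
In particular, $\lambda(a_T)\le T^{-1/(6n)}$ for all sufficiently large $T$.
\end{thm}

\begin{proof}
By Corollary \ref{cor_rankone} we have $b\ge5$ and $u\notin\NS(X)_\R$. Take $B$ and $Q_0$ from Lemma \ref{lem_kahler}, and then $c$ from Lemma \ref{lem_expansion}. For $R\ge1$, $Q\ge Q_0$ and $T=QR$, put
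\[
g_\nu=a_R^{-1}\,n_\nu\,a_T=a_Q\,n_{T\nu},\qquad\nu\in B.
\]
These elements fix $L$ pointwise, and $g_\nu^{-1}\kappa$ is K\"ahler by Lemma \ref{lem_kahler}. Moreover,
\[
|g_\nu u|=1/Q,\qquad|g_\nu\kappa|\le CRT=CQR^2 .
\]

Suppose that $|a_T\xi_E|\ge1/(cR)$ for every rational isotropic $E$. The element $a_R^{-1}$ multiplies the image of $\pr$ by $R$. So Lemma \ref{lem_expansion}, applied to $a_T\xi_E$, gives
\[
\sup_{\nu\in B}|g_\nu\xi_E|\ge R\,\sup_{\nu\in B}|\pr(n_\nu a_T\xi_E)|\ge cR\,|a_T\xi_E|\ge1 .
\]
By Theorem \ref{thm_KM} and Lemma \ref{lem_radical} there is $\nu\in B$ with $\lambda(g_\nu)\ge\varepsilon_0$, where $\varepsilon_0>0$ is independent of $Q$ and $R$. Proposition \ref{prop_return} now yields
\[
\delta_p(I,u,\kappa)\le C_1\,Q^{-p}(QR^2)^{p-1}=C_1R^{2p-2}/Q,
\]
with $C_1$ independent of $Q$ and $R$.

Since $\delta_p(I,u,\kappa)>0$, we can fix $A>\max\{Q_0,\,C_1/\delta_p(I,u,\kappa)\}$. For $Q=AR^{2p-2}$ the last inequality is false, and hence so is our supposition. This proves the first claim.

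By Minkowski's theorem, the lattice $a_T(E\cap V_\Z)$ has a non-zero vector of length at most $C|a_T\xi_E|^{1/\dim E}$. As $\dim E\le3$, we get $\lambda(a_T)=O(T^{-1/(6p-3)})$, which implies the second claim.
\end{proof}

\section{Proofs}\label{sec_proofs}

\subsection{Proof of Theorem \ref{thm_main}}

If $u$ is a multiple of a rational vector, then (\ref{eqn_main}) holds for the line spanned by that vector. Assume that $u$ is irrational and that $u^p$ is not rigid. Take $E$ and $T=AR^{2p-1}$ from Theorem \ref{thm_flow}. The operator $a_T^{-1}$ has norm at most $T$ on every exterior power, so
\[
|\xi_E|\le T\,|a_T\xi_E|\le Ac^{-1}R^{2p-2}.
\]
Exterior multiplication by $u$ kills the image of $\pr$, and $a_T$ does not decrease norms on the kernel of $\pr$. Therefore
\[
|u\wedge\xi_E|\le|\xi_E-\pr(\xi_E)|\le|a_T\xi_E|\le c^{-1}R^{-1}.
\]
These are the two inequalities (\ref{eqn_main}).\qed

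\subsection{Proof of Corollary \ref{cor_NS}}

If $u$ is irrational, apply Corollary \ref{cor_rankone}. Otherwise a positive multiple of $u$ is the class of a nef line bundle. By \cite[Theorem 1.2]{EM} or \cite{OAI}, a further multiple is $f^*H$, where $f$ is a Lagrangian fibration and $H$ is very ample on its $n$-dimensional base. The preimages of general intersections of $p$ members of $|H|$ give infinitely many currents in a multiple of $u^p$.\qed

\subsection{Proof of Corollary \ref{cor_dim}}

The rational lines are countable, so we may ignore them. Fix an irrational parabolic class $u$ and use the notation of section \ref{sec_flow}. Define $n'_\nu$ like $n_\nu$, with the roles of $u$ and $u'$ exchanged. Then $a_Tn'_\nu a_T^{-1}=n'_{T\nu}$. The vectors $n'_\nu u$, $\nu\in N$, parametrize all the isotropic lines of $L^\perp$ except $\R u'$. The flow defined by the pair $(n'_\nu u,u')$ is $n'_\nu a_Tn'_{-\nu}$.

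Fix a ball $B\subset N$, and put $\beta=1/(7n)$ and
\[
\Sigma_T=\{\nu\in B\ :\ \lambda(a_Tn'_{-\nu})\le T^{-\beta}\}.
\]
Suppose that $\nu\in B$ corresponds to an irrational parabolic class with a non-rigid power. By Theorem \ref{thm_flow} and Remark \ref{rem_choice}, $\nu$ lies in $\Sigma_T$ for all large $T$.

Let $B'$ be a ball containing the $1$-neighbourhood of $B$. Changing $\nu$ by at most $1/T$ multiplies $a_Tn'_{-\nu}$ on the left by a bounded element. So $\lambda(a_Tn'_{-\nu})<CT^{-\beta}$ on the $1/T$-neighbourhood of $\Sigma_T$. Lemma \ref{lem_expansion}, with $u$ and $u'$ exchanged, gives
\[
\sup_{\nu\in B'}|a_Tn'_{-\nu}\xi_E|\ge cT|\xi_E|\ge\rho
\]
for all $T\ge1$ and all rational isotropic $E$, where $\rho\in(0,1]$ is a constant. By Theorem \ref{thm_KM} and Lemma \ref{lem_radical}, that neighbourhood of $\Sigma_T$ has volume $O(T^{-\alpha\beta})$.

Thus $\Sigma_T$ is covered by $O(T^{b-4-\alpha\beta})$ balls of radius $2/T$. We may assume that $\alpha\le1$. Then each set $\bigcap_{T\ge T_0}\Sigma_T$ has Hausdorff dimension at most $b-4-\alpha\beta$. As $\alpha$ does not depend on $B$, the corollary follows by taking countable unions.\qed

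\subsection{Proof of Corollary \ref{cor_alg}}

We use Schmidt's Subspace Theorem in the following form \cite[Chapter VI, Theorem 2A]{Sc}. Let $\ell_1,\ldots,\ell_b$ be independent linear forms on $V_\R$ with real algebraic coefficients, and let $c_1\le\dots\le c_b$ be real numbers with sum zero. For a rational subspace $F$, let $c(F)$ be the sum of those $c_i$ for which $\ell_i$ is not a linear combination of $\ell_1,\ldots,\ell_{i-1}$ on $F_\R$. Assume that $c(F)\le0$ for all $F$. Then for every $\varepsilon>0$ and all large $T$, the system $|\ell_i(x)|\le T^{c_i-\varepsilon}$ has no non-zero solution in $V_\Z$.

Choose an isotropic vector $u''$ with real algebraic coordinates and $q(u,u'')=1/2$. Choose a real algebraic basis $v_2,\ldots,v_{b-1}$ of $\langle u,u''\rangle^\perp$. Put
\[
\ell_1=q(\cdot,u),\qquad\ell_i=q(\cdot,v_i),\qquad\ell_b=q(\cdot,u''),\qquad(c_1,\ldots,c_b)=(-1,0,\ldots,0,1).
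\]
The common kernel of $\ell_1,\ldots,\ell_{b-1}$ is $\R u$. Hence $c(F)>0$ only if $u\in F_\R\subset u^\perp$. In that case $u$ lies in the real span of the rational isotropic subspace $F\cap F^\perp$, contrary to our assumption.

The norm $|a''_Tx|$ is comparable to $\max_iT^{-c_i}|\ell_i(x)|$. The flow $a''_T$ depends only on the lines $\R u$ and $\R u''$, so Remark \ref{rem_choice} applies to it. We conclude that $\lambda(a_T)\ge T^{-\varepsilon}$ for every $\varepsilon>0$ and all large $T$. The class $u$ is irrational by assumption, so Theorem \ref{thm_flow} shows that all its non-zero powers are rigid.\qed

{\small
\begin{thebibliography}{SSV}

\bibitem[AV1]{AV1} E. Amerik, M. Verbitsky, \emph{Rational curves on hyperk\"ahler manifolds}, Int. Math. Res. Not. (2015), no. 23, 13009--13045.

\bibitem[AV2]{AV2} E. Amerik, M. Verbitsky, \emph{Collections of orbits of hyperplane type in homogeneous spaces, homogeneous dynamics, and hyperk\"ahler geometry}, Int. Math. Res. Not. (2020), no. 1, 25--38.

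\bibitem[Bo]{Bo} A. Borel, \emph{Introduction aux groupes arithm\'etiques}, Hermann, Paris, 1969.

\bibitem[BGS]{BGS} J.-B. Bost, H. Gillet, C. Soul\'e, \emph{Heights of projective varieties and positive Green forms}, J. Amer. Math. Soc. 7 (1994), 903--1027.

\bibitem[Ca]{Ca} S. Cantat, \emph{Dynamique des automorphismes des surfaces K3}, Acta Math. 187 (2001), 1--57.

\bibitem[CD]{CD} S. Cantat, R. Dujardin, \emph{Random dynamics on real and complex projective surfaces}, J. Reine Angew. Math. 802 (2023), 1--76.

\bibitem[Da]{Da} S. G. Dani, \emph{Divergent trajectories of flows on homogeneous spaces and Diophantine approximation}, J. Reine Angew. Math. 359 (1985), 55--89.

\bibitem[De]{De} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem[DS]{DS} T.-C. Dinh, N. Sibony, \emph{Super-potentials for currents on compact K\"ahler manifolds and dynamics of automorphisms}, J. Algebraic Geom. 19 (2010), 473--529.

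\bibitem[EM]{EM} P. Engel, M. Mauri, \emph{Hyperk\"ahler SYZ conjecture}, arXiv:2610.12277.

\bibitem[FT]{FT} S. Filip, V. Tosatti, \emph{Canonical currents and heights for K3 surfaces}, arXiv:2103.02095.

\bibitem[FO]{FO} X. Fu, Z. Ouyang, \emph{Rigid and nonrigid isotropic nef classes on K3 surfaces}, arXiv:2609.33632.

\bibitem[KM]{KM} D. Kleinbock, G. Margulis, \emph{Flows on homogeneous spaces and Diophantine approximation on manifolds}, Ann. of Math. 148 (1998), 339--360.

\bibitem[KS]{KS} K. Kodaira, D. C. Spencer, \emph{On deformations of complex analytic structures, III}, Ann. of Math. 71 (1960), 43--76.

\bibitem[Ma]{Ma} E. Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in: Complex and differential geometry, Springer Proc. Math. 8 (2011), 257--322.

\bibitem[Og]{Og} K. Oguiso, \emph{A remark on dynamical degrees of automorphisms of hyperk\"ahler manifolds}, Manuscripta Math. 130 (2009), 101--111.

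\bibitem[OAI]{OAI} OpenAI, \emph{The strong hyperk\"ahler SYZ conjecture}, preprint, 2026, github.com/openai/math.

\bibitem[Sc]{Sc} W. M. Schmidt, \emph{Diophantine approximation}, Lecture Notes in Math. 785, Springer, 1980.

\bibitem[SSV]{SSV} N. Sibony, A. Soldatenkov, M. Verbitsky, \emph{Rigid currents on compact hyperk\"ahler manifolds}, arXiv:2303.11362.

\bibitem[Ve]{Ve} M. Verbitsky, \emph{Mapping class group and a global Torelli theorem for hyperk\"ahler manifolds}, Duke Math. J. 162 (2013), 2929--2986; errata, ibid. 169 (2020), 1037--1038.

\end{thebibliography}
}

\end{document}
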